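\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem,parskip,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cato}{CAT(0)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Counterexamples to Pach's animal problem\\ in dimension at least $10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pach's animal problem is an old question in discrete geometry. Call a finite union of lattice cubes in $\R^d$ an animal if its boundary is a sphere. Can every animal be reduced to a single cube by adding and removing cubes one at a time, with an animal at every step? The answer is yes in the plane. We prove that it is no in every dimension $d\geq 10$, by constructing an animal with cubes that can never be removed, whatever is built around them. We deduce that in these dimensions there are infinitely many classes of animals, even up to congruence. Dimensions $3$ to $9$ are not settled here.
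\end{abstract}

\section{Introduction}

Taking a complex apart one cell at a time is a basic method of combinatorial topology. It underlies both shellability and collapsibility, and in each case there are balls on which the process gets stuck. It is then natural to ask whether we can get further by also putting cells in.

For the cubical lattice, this is a problem of Pach. An \emph{animal} in $\R^d$ is a finite union of unit lattice cubes whose boundary is homeomorphic to the sphere $S^{d-1}$. A \emph{move} adds or removes one cube so that the result is again an animal. Pach asked the following question for $d=3$ in the 1980s (see \cite{orourke}), and it is posed in general dimension by Dumitrescu and Pach \cite{DP}.

\begin{question}\label{qu:pach}
Can every animal in $\R^d$ be transformed into a single cube by a sequence of moves?
\end{question}

In the plane the answer is yes, and removals suffice. For $d=3$, Shermer \cite{shermer} found animals from which no cube can be removed, and Dumitrescu and Hilscher \cite{DH} found one to which no cube can be added inside its bounding box. Nakamura \cite{nakamura} announced a positive answer for $d=3$ in a technical report; see \cite{tancer} for a discussion of its status. The strongest negative result we know of is the following.

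\begin{theorem}[Tancer \cite{tancer}]\label{thm:tancer}
There is an animal in $\R^3$ which cannot be transformed into a single cube by moves inside its bounding box.
\end{theorem}

In higher dimensions, the closest work is Hall's construction \cite{hall} of a partial shelling of the $12$-dimensional cross-polytope which cannot be extended. Chalopin, Chepoi, Moran and Warmuth \cite{CCMW} reinterpret it as an ample subset of $\{0,1\}^{12}$ with no corner to remove.

Each of these examples restricts either the type of move or the region in which moves are made. To our knowledge, no counterexample to Question~\ref{qu:pach} was known in any dimension. The difficulty is that there is always room outside an animal, and one has to rule out using that room to loosen it from the outside in. Our main theorem does this.

\begin{theorem}\label{thm:main}
For every $d\geq 10$ there is an animal $A$ in $\R^d$, and a set of at least two of its cubes, such that every animal obtainable from $A$ by moves contains all the cubes in this set. In particular, $A$ cannot be transformed into a single cube.
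\end{theorem}

Some authors define an animal to be a union of lattice cubes homeomorphic to a ball. The theorem holds with either definition. Indeed, our example is a piecewise linear ball, and the cubes stay in place even if the intermediate shapes are only required to have a manifold as their boundary.

Say that two animals are \emph{equivalent} if they are joined by a sequence of moves.

\begin{corollary}\label{cor:classes}
For every $d\geq 10$ there are infinitely many animals in $\R^d$, none of which is equivalent to a congruent copy of another.
\end{corollary}

Our use of peeling follows the work of Haslegrave, Scott, Tamitegama and Tan \cite{HSTT} on boundary rigidity. They reconstruct a $3$-dimensional \cato\ cube complex by peeling corners and rows of cubes off its boundary; Chalopin and Chepoi \cite{CC} later used corner peeling in all dimensions. Peeling also applies to animals. The \emph{dual complex} of an animal is the cube complex with a vertex for each of its cubes, and a $k$-cube for each group of $2^k$ of them that share a face of codimension $k$.

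\begin{proposition}\label{prop:cat0}
In every dimension, an animal whose dual complex is \cato\ can be transformed into a single cube by removals alone.
\end{proposition}

A counterexample must therefore defeat peeling. Two ingredients of our construction have parallels in \cite{HSTT}. The first is an obstruction also met there: removing the middle cube of an `L' leaves two cubes joined along an edge. We arrange that every cell of a finite region, whether occupied or empty, is held in place by a configuration of this kind inside the region. The second is the idea of \emph{thickening}, in which cubes are glued to an awkward complex to turn it into a ball. Our thickening uses an extra dimension, and it lets us design the region with no regard for its global topology.

We stress that we do not settle the case $d=3$, in which Question~\ref{qu:pach} is most often quoted, nor the cases $4\leq d\leq 9$.

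Section~\ref{sec:defns} contains the definitions. In Section~\ref{sec:outline} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:classes} from lemmas proved later. Section~\ref{sec:toolbox} supplies the topological tools and proves Proposition~\ref{prop:cat0}. The construction occupies Sections~\ref{sec:ring} to~\ref{sec:thickening}, and we end with some open questions in Section~\ref{sec:further}.

\section{Definitions}\label{sec:defns}

We use \cite{RS} as our reference for piecewise linear (PL) topology. Manifolds may have boundary.

\subsection{Cells and blocks}

A \emph{cell} is a point of $\Z^m$. For a finite set $S\subseteq\Z^m$, we write $|S|$ for the union of the cubes $x+[0,1]^m$ with $x\in S$, and $\partial|S|$ for its boundary in $\R^m$. We regard $S$ as a colouring in which its cells are \emph{black} and all other cells are \emph{white}. We call $S$ an animal if $|S|$ is one, and we call $S$ \emph{regular} if $|S|$ is a PL $m$-manifold. Regularity is a local property of $|S|$.

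Two cells \emph{touch} if they differ by at most $1$ in every coordinate. They are \emph{neighbours} if they touch and differ in exactly one coordinate. Paths and connected sets of cells are defined using neighbours.

A \emph{box} is a product of finite intervals of integers. A \emph{block} is a box in which each interval has one or two elements, and its \emph{dimension} is the number of intervals with two elements. If $x$ and $y$ touch, then $[x,y]$ denotes the smallest block containing them, and we say that they are \emph{antipodal} in this block.

The \emph{arms} of a cell $x$ in a block $Q\ni x$ are its neighbours in $Q$. The arms of $(x,y)$ in a product $Q\times Q'$ are the cells $(x',y)$ and $(x,y')$, where $x'$ is an arm of $x$ in $Q$ and $y'$ is an arm of $y$ in $Q'$.

\subsection{Pinches and locked sets}

A \emph{pinch} of $S$ is a block of dimension at least $2$ in which two antipodal cells have one colour and all remaining cells have the other. The simplest example is a $2\times2$ chessboard.

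\begin{definition}
A finite set of cells $H$ is \emph{locked} for $S$ if every $x\in H$ lies in a block $Q\subseteq H$ such that all arms of $x$ in $Q$ have the same colour as $x$, but some cell of $Q$ does not.
\end{definition}

When $Q$ has dimension $2$, this says that $x$ is the middle cell of an `L'. Whether $H$ is locked depends only on the colours of the cells of $H$.

\subsection{Level functions}

A \emph{level function} is a map $\varphi$ from a box to $\{0,1,2\}$, and $\varphi(x)$ is the \emph{level} of $x$. Given a subset $F$ of the box, we consider the following conditions.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every $x\in F$ of level $0$ lies in a block $Q\subseteq F$ in which its arms have level at most $1$ and some cell has level at least $1$.
\item\label{T2} Every $x\in F$ of level $1$ lies in a block $Q\subseteq F$ in which its arms have level at most $1$ and some cell has level $2$.
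\item\label{T3} Every $x\in F$ of level $2$ lies in a block $Q\subseteq F$ in which its arms have level $2$ and some cell has level $0$.
\item\label{T4} Every $x\in F$ of level $1$ lies in a block $Q\subseteq F$ in which its arms have level at least $1$ and some cell has level $0$.
\end{enumerate}
In each case we call $Q$ a \emph{witness} for $x$. We say that $\varphi$ is \emph{tight} on $F$ if \ref{T1}--\ref{T3} hold, and \emph{doubly tight} on $F$ if all four conditions hold.

\section{Proof overview and discussion}\label{sec:outline}

Changing the colour of a cell in a locked set creates a pinch, and an animal has no pinches (Lemmas~\ref{lem:pinch} and~\ref{lem:frozen}). Our task is therefore to find an animal with a locked set. There are four steps.
\begin{enumerate}
\item We find a ring of $18$ cells in $\Z^3$, each of which is the middle of an `L'. This holds the black cells in place, but not the white cells that they rely on.
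\item From the ring we build a doubly tight level function $\varphi$ in dimension $5$ and a tight level function $\psi$ in dimension $4$.
\item We show that the set $C\subseteq\Z^9$ defined by $\varphi+\psi\leq1$ has a locked set. Taking a product is what allows us to hold both colours at once.
\item We check that $C$ is regular, and thicken it to a ball in dimension $10$.
\end{enumerate}

The last step needs some care. In dimensions $2$ and $3$, a set without pinches is regular, but this fails in dimension $4$ \cite{BGNG}. We avoid any case analysis in high dimensions by obtaining $C$ from sets in $\Z^3$ through two operations that preserve regularity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:levels} defines a box $B\subseteq\Z^9$, a set $C\subseteq B$ and a set $F\times G\subseteq B$. By Corollary~\ref{cor:locked}, the set $F\times G$ is locked for $C$ and contains at least two cells of $C$. By Lemma~\ref{lem:regular}, $C$ is regular. Let
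\[
A=(B\times\{0\})\cup(C\times\{1\})\subseteq\Z^{10}.
\]
By Lemma~\ref{lem:thicken}, $|A|$ is PL homeomorphic to $|B|\times[0,1]$. Hence it is a ball, and $A$ is an animal. The set $H=F\times G\times\{1\}$ is locked for $A$, so by Lemma~\ref{lem:frozen} every animal equivalent to $A$ contains $A\cap H$.

For $d>10$, the set $A\times\{0\}^{d-10}$ is again a ball, and $H\times\{0\}^{d-10}$ is locked for it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Define the \emph{core} of an animal to be the set of cubes that belong to all animals equivalent to it. The core is finite, and its size is unchanged by moves and by congruences of the lattice.

Take $k$ translates of $B$, no two of which touch, inside a larger box $B'$. The corresponding translates of $C$ form a regular set $C'$. As before, $(B'\times\{0\})\cup(C'\times\{1\})$ is an animal, and each of the $k$ translates of $H$ is locked for it. Its core therefore has at least $k$ cubes. The same holds after taking a product with $\{0\}^{d-10}$. So the core takes infinitely many sizes.
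\end{proof}

\section{Technical toolbox}\label{sec:toolbox}

\subsection{Pinches}

\begin{lemma}\label{lem:pinch}
If a finite set $S\subseteq\Z^d$ has a pinch, then $\partial|S|$ is not a $(d-1)$-manifold without boundary. In particular, $S$ is not an animal and $|S|$ is not a ball.
\end{lemma}

\begin{proof}
Let the pinch have dimension $k\geq2$. Its cubes share a face of dimension $d-k$, and no other lattice cube contains the centre $p$ of this face. Take $p$ as the origin. After permuting and reflecting coordinates, $\partial|S|$ agrees near $p$ with
\[
(\partial K\times\R^{d-k})\cup(-\partial K\times\R^{d-k}),\qquad\text{where }K=[0,\infty)^k.
\]
This is so whichever colour the antipodal pair has. The first piece is homeomorphic to $\R^{d-1}$. If the union were a $(d-1)$-manifold near $p$, then by invariance of domain the first piece would contain a neighbourhood of $p$ in the union. It does not, since $k\geq2$ and $\partial K\cap(-\partial K)=\{0\}$.

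Finally, if $|S|$ is a ball, then $\partial|S|$ is its boundary sphere, again by invariance of domain.
\end{proof}

\begin{lemma}\label{lem:frozen}
Let $S_0,S_1,\dots,S_n$ be finite sets without pinches, each obtained from the previous one by changing the colour of one cell. If $H$ is locked for $S_0$, then $S_n\cap H=S_0\cap H$.
\end{lemma}

\begin{proof}
Suppose not, and let $x$ be the first cell of $H$ to change colour. Just before this change, $H$ is still locked. Let $Q$ be the corresponding block for $x$. Among the cells of $Q$ whose colour differs from that of $x$, choose $y$ to differ from $x$ in as few coordinates as possible.

Every cell of $[x,y]$ other than $y$ has the colour of $x$. Moreover, $[x,y]$ has dimension at least $2$, because $y$ is not an arm of $x$. Once $x$ has changed colour, $[x,y]$ is a pinch, which is a contradiction.
\end{proof}

In dimension $3$ we can use a converse. Latecki \cite{latecki} proved that if a finite set $S\subseteq\Z^3$ has no pinch, then $\partial|S|$ is a surface. It follows that a small sphere about any point of $\partial|S|$ meets it in a single circle, which divides the sphere into two discs. Hence $S$ is regular, and at each point of $\partial|S|$ there is a PL chart of $\R^3$ in which $|S|$ is a half-space. A finite set in $\Z^2$ with no pinch is clearly regular as well.

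\begin{lemma}\label{lem:small}
Let $B\subseteq\Z^3$ be a box with at least two cells in each direction. Suppose that $S\subseteq B$ meets every $3$-dimensional block of $B$ in a connected set of at most four cells, possibly empty. Then neither $S$ nor $B\setminus S$ has a pinch, and so both are regular.
\end{lemma}

\begin{proof}
Every pinch contains an antipodal pair of black cells. A pinch of $S$ or of $B\setminus S$ therefore lies in $B$, and is a pinch of both sets.

A $3$-dimensional pinch would meet $S$ in either two antipodal cells or six cells, which is excluded. A $2$-dimensional pinch lies in some $3$-dimensional block of $B$. A path of cells of $S$ joining its two black cells inside that block has to leave the pinch, so has at least five cells. This is also excluded.
\end{proof}

\subsection{Peeling corners}

We now prove Proposition~\ref{prop:cat0}, which is not needed for the main construction. We use the corner peeling of \cato\ cube complexes (see \cite{CC}): a finite \cato\ cube complex with more than one vertex has a vertex which lies in a unique maximal cube, and whose deletion, together with all cubes containing it, leaves a \cato\ cube complex.

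\begin{proof}[Proof of Proposition~\ref{prop:cat0}]
The cubes of the dual complex of an animal $A$ are the blocks contained in $A$. Let $x\in A$ be a vertex as above, and put $A'=A\setminus\{x\}$. By induction, it suffices to show that $A'$ is an animal.

The black neighbours of $x$ are its arms in a block contained in $A$. Let $D$ be the union of the facets that the cube of $x$ shares with these neighbours, and let $D'$ be the union of its other facets. No two facets in $D$ are opposite, so $D$ and $D'$ are $(d-1)$-balls with a common boundary.

If $y\in A'$ touches $x$, then $[x,y]$ contains a black neighbour of $x$, since a counterexample with $[x,y]$ minimal would be a pinch. Thus the cube of $x$ meets $|A'|$ exactly in $D$, and $D'\subseteq\partial|A|$. A point of $D\setminus D'$ lies only in cubes of the black block at $x$, so is interior to $|A|$. It follows that $\partial|A'|$ is obtained from $\partial|A|$ by replacing $D'$ with $D$, and so is again a sphere.
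\end{proof}

\subsection{Two operations on regular sets}

Our thickening is the following standard property of collars.

\begin{lemma}\label{lem:thicken}
If $S_1\subseteq S_0\subseteq\Z^m$ are regular, then $T=(S_0\times\{0\})\cup(S_1\times\{1\})$ is regular, and $|T|$ is PL homeomorphic to $|S_0|\times[0,1]$.
\end{lemma}

\begin{proof}
Let $M=|S_0|\times[0,1]$. Then $N=|S_1|\times\{1\}$ is a compact PL submanifold of codimension $0$ in $\partial M$, and $|T|$ is obtained by gluing a copy of $N\times[0,1]$ to $M$ along $N\times\{0\}=N$.

Choose a collar $\partial M\times[-1,0]$ of $\partial M=\partial M\times\{0\}$ in $M$. The closure of $\partial M\setminus N$ is also a manifold, so $\partial N$ has a bicollar $\partial N\times[-1,1]$ in $\partial M$ which meets $N$ in $\partial N\times[0,1]$. For these facts, see \cite[Chapters 2 and 3]{RS}.

Over the bicollar, the collar and the glued piece together form $\partial N\times L$, where
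\[
L=([-1,1]\times[-1,0])\cup([0,1]\times[0,1]).
\]
Take a PL homeomorphism from the polygon $L$ to $[-1,1]\times[-1,0]$ which fixes the left and bottom sides, and compresses the right side $\{1\}\times[-1,1]$ linearly onto $\{1\}\times[-1,0]$. Apply this over the bicollar, the same linear compression over the rest of $N$, and the identity elsewhere. The result is a PL homeomorphism from $|T|$ to $M$.
\end{proof}

The second operation replaces a coordinate taking two values by the inside and outside of a set in $\Z^3$.

\begin{lemma}\label{lem:substitute}
Let $Y\subseteq\Z^3$ be a box, and let $R\subseteq Y$ be a set without pinches such that $|R|$ lies in the interior of $|Y|$. Suppose that $S_0,S_1\subseteq\Z^m$ and $T=(S_0\times\{0\})\cup(S_1\times\{1\})$ are all regular. Then
\[
S=(S_0\times(Y\setminus R))\cup(S_1\times R)
\]
is regular.
\end{lemma}

\begin{proof}
Consider a point $(p,q)\in|S|$ with $p\in\R^m$ and $q\in\R^3$. If $q\notin\partial|R|$, then near $(p,q)$ the set $|S|$ agrees with $|S_0|\times|Y|$ or with $|S_1|\times\R^3$. Both are PL manifolds.

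If $q\in\partial|R|$, choose a PL chart in which $q=(1,0,0)$ and $|R|$ is the half-space $\{q_1\geq1\}$. In this chart, $|S|$ agrees near $(p,q)$ with the PL manifold $|T|\times\R^2$.
\end{proof}

\section{A ring with no corner to peel}\label{sec:ring}

Let $\Sigma$ be the outer shell of the box $\{0,1,2,3\}^3$, consisting of the cells with some coordinate equal to $0$ or $3$. Define
\[
R=\{x\in\Sigma: x_1+x_2+x_3\in\{4,5\}\},\qquad
W=\{x\in\Sigma: x_1+x_2+x_3\in\{3,6\}\}.
\]
The set $R$ is a closed staircase of $18$ cells running round all six faces of the box, and $W$ lines it on both sides. In this section and the next, we abbreviate a cell $(a,b,c)$ to $abc$.

\begin{lemma}\label{lem:ring}
The sets $R$ and $W$ have the following properties.
\begin{enumerate}[label=(\alph*),font=\textup]
\item\label{ring1} Every $x\in R$ lies in a $2$-dimensional block in which both its arms are in $R$ and the fourth cell is in $W$.
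\item\label{ring2} Every cell of $R$ has a neighbour in $W$, and every cell of $W$ has a neighbour in $R$.
\item\label{ring3} $R$ has no pinch.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sets are invariant under permutations of the coordinates and under $x\mapsto(3,3,3)-x$. Up to these symmetries, the cells of $R$ are $022$ and $013$, and the cells of $W$ are $012$ and $003$.

For \ref{ring1}, use the block $[022,033]$, whose other cells are $023$ and $032$, and the block $[013,123]$, whose other cells are $113$ and $023$. For \ref{ring2}, note that $022$ is a neighbour of $012$, and $013$ is a neighbour of $003$.

For \ref{ring3}, the cells of $R$ touching $022$ and those touching $013$ form, respectively, the induced paths
\[
113,\ 013,\ 023,\ \mathbf{022},\ 032,\ 031,\ 131
\qquad\text{and}\qquad
022,\ 023,\ \mathbf{013},\ 113,\ 103.
\]
In each list, the subpath from the bold cell $x$ to any other cell $y$ changes each coordinate at most once, so it lies in $[x,y]$. Hence any block that meets $R$ does so in a path, and the ends of this path are at most three steps apart. Now Lemma~\ref{lem:small} applies.
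\end{proof}

For the rest of the paper, let $Y=\{-1,0,\dots,5\}^3$ and $R'=R+(1,1,1)$. Both $|R|$ and $|R'|$ lie in the interior of $|Y|$. The two rings are disjoint, since the coordinate sums in $R'$ are $7$ and $8$, and every cell of either ring touches a cell of the other.

\section{Two level functions}\label{sec:levels}

\subsection{A tight function in dimension 4}

Define $\psi$ on $Y\times\{-1,0,1\}$ by
\[
\psi(y,u)=\begin{cases}
1&\text{if }u=0,\\
2&\text{if }u=-1\text{ and }y\in R,\text{ or if }u=1\text{ and }y\in R',\\
0&\text{otherwise.}
\end{cases}
\]
Thus $\psi$ consists of a wall of level $1$ with a ring of level $2$ on each side. Let $N\subseteq Y$ be the set of cells touching some cell of $R$, including the cells of $R$ itself. Define $N'$ from $R'$ in the same way, and put
\[
G=(N\times\{-1\})\cup((N\cup N')\times\{0\})\cup(N'\times\{1\}).
\]

\begin{lemma}\label{lem:psi}
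The function $\psi$ is tight on $G$.
\end{lemma}

\begin{proof}
A cell $(y,u)\in G$ of level $0$ has $u=\pm1$, and $\{y\}\times\{0,u\}$ is a witness for \ref{T1}. For a cell of level $2$, Lemma~\ref{lem:ring}\ref{ring1}, applied to $R$ or $R'$, gives a witness for \ref{T3} within its own layer.

Now take a cell $(y,0)\in G$. Since $R\subseteq N'\setminus R'$ and $R'\subseteq N\setminus R$, the cell $y$ belongs to $N\setminus R$ or to $N'\setminus R'$. In the first case, choose $r\in R$ touching $y$. Every cell of $[y,r]$ touches $r$, so the block $[y,r]\times\{-1,0\}$ lies in $G$. In this block, the arm $(y,-1)$ of $(y,0)$ has level $0$, its other arms have level $1$, and the cell $(r,-1)$ has level $2$. This is a witness for \ref{T2}. The second case is the same, using $R'$ and the layer $u=1$.
\end{proof}

\subsection{A doubly tight function in dimension 5}

Let $P=\{0,1,2,3\}\times\{0,1,2,3,4\}$, and define $\theta$ on $P\times\{0,1\}$ by the two arrays below. Columns are numbered $0$ to $3$ from the left, and rows $0$ to $4$ from the bottom. A dot stands for level $0$.
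\[
\theta(\,\cdot\,,0)=\begin{pmatrix}
0&0&0&\cdot\\ 0&1&0&\cdot\\ 0&1&1&0\\ \cdot&0&1&0\\ \cdot&0&0&0
\end{pmatrix}
\qquad\qquad
\theta(\,\cdot\,,1)=\begin{pmatrix}
0&1&2&\cdot\\ 2&1&0&\cdot\\ 0&0&0&0\\ \cdot&0&1&2\\ \cdot&2&1&0
\end{pmatrix}
\]
Let
\[
\Pi=(\{0,1,2\}\times\{2,3,4\})\cup(\{1,2,3\}\times\{0,1,2\})
\]
be the set of positions without a dot. Both $\theta$ and $\Pi$ are invariant under the half-turn $(i,j)\mapsto(3-i,4-j)$ of $P$.

\begin{lemma}\label{lem:theta}
The function $\theta$ satisfies \ref{T1}, \ref{T2} and \ref{T4} on $\Pi\times\{0,1\}$.
\end{lemma}

\begin{proof}
Up to the half-turn, there are four cells of level $1$. For each such cell $x$, the table gives a witness $[x,y]$ for \ref{T2} and a witness $[x,z]$ for \ref{T4}. In every row, $\theta(y)=2$ and $\theta(z)=0$.
\[
\begin{array}{c|cll|cll}
x&y&\text{arms of }x&\text{their levels}&z&\text{arms of }x&\text{their levels}\\ \hline
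120&031&020,\,130,\,121&0,1,0&230&220,\,130&1,1\\
130&031&030,\,131&0,1&121&120,\,131&1,1\\
131&241&231,\,141&0,1&030&031,\,130&2,1\\
141&031&041,\,131&0,1&231&241,\,131&2,1
\end{array}
\]
All these blocks lie in $\{0,1,2\}\times\{2,3,4\}\times\{0,1\}$.

By symmetry, it suffices to check \ref{T1} in the same box. A cell $x$ of level $0$ in layer $0$ has the witness $[x,130]$, because this layer has no cells of level $2$. In layer $1$, the cells $041$, $231$, $121$ and $221$ have the neighbours $141$, $131$, $131$ and $220$ respectively, all of level $1$. The remaining cell of level $0$ is $021$. It has the witness $[021,120]$, in which both its arms have level $0$.
\end{proof}

Condition \ref{T3} fails for $\theta$, and we use the ring to repair it. Define $\varphi$ on $P\times Y$ by
\[
\varphi(p,x)=\begin{cases}\theta(p,1)&\text{if }x\in R,\\ \theta(p,0)&\text{if }x\notin R,\end{cases}
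\]
and put $F=\Pi\times(R\cup W)$.

\begin{lemma}\label{lem:phi}
The function $\varphi$ is doubly tight on $F$.
\end{lemma}

\begin{proof}
Let $(p,x)\in F$. By Lemma~\ref{lem:ring}\ref{ring2}, $x$ is one of a pair of neighbours $x_0\in W$ and $x_1\in R$. The map $(p',t)\mapsto(p',x_t)$ from $\Pi\times\{0,1\}$ to $F$ preserves levels, blocks and arms. Hence Lemma~\ref{lem:theta} gives witnesses for \ref{T1}, \ref{T2} and \ref{T4}.

Suppose that $(p,x)$ has level $2$. Then $x\in R$ and $\theta(p,1)=2$, and the arrays show that $\theta(p,0)=0$. If $Q$ is the block given by Lemma~\ref{lem:ring}\ref{ring1}, then $\{p\}\times Q$ is a witness for \ref{T3}.
\end{proof}

\subsection{Locking both colours}

\begin{lemma}\label{lem:product}
Let $\varphi$ be any level function that is doubly tight on a set $F$, and let $\psi$ be any level function that is tight on a set $G$. Then $F\times G$ is locked for
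\[
\{(a,b):\varphi(a)+\psi(b)\leq1\}.
\]
\end{lemma}

\begin{proof}
Let $(a,b)\in F\times G$. We divide into cases according to the pair of levels $(\varphi(a),\psi(b))$. In each case, $Q\subseteq F$ denotes a witness for $a$ and $Q'\subseteq G$ a witness for $b$.

First suppose that $(a,b)$ is black. We need a block in which its arms have total level at most $1$, and some cell has total level at least $2$.
\begin{itemize}
\item For $(0,0)$, take both witnesses from \ref{T1} and use $Q\times Q'$. An arm changes only one of the two factors, so has total level at most $1$. Some cell has level at least $1$ in both factors.
\item For $(1,0)$, use $Q\times\{b\}$ with $Q$ from \ref{T2}. For $(0,1)$, use $\{a\}\times Q'$ with $Q'$ from \ref{T2}.
\end{itemize}

Now suppose that $(a,b)$ is white. We need a block in which its arms have total level at least $2$, and some cell has total level at most $1$.
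\begin{itemize}
\item For $(1,1)$, use $Q\times\{b\}$ with $Q$ from \ref{T4}.
\item For $(2,0)$ and $(2,1)$, use $Q\times\{b\}$ with $Q$ from \ref{T3}. For $(0,2)$ and $(1,2)$, use $\{a\}\times Q'$ with $Q'$ from \ref{T3}.
\item For $(2,2)$, take both witnesses from \ref{T3} and use $Q\times Q'$. The arms have total level $4$, and some cell has total level $0$.\qedhere
\end{itemize}
\end{proof}

We return to the functions $\varphi$ and $\psi$ constructed above, and set
\[
B=(P\times Y)\times(Y\times\{-1,0,1\})\subseteq\Z^9,\qquad
C=\{(a,b)\in B:\varphi(a)+\psi(b)\leq1\}.
\]

\begin{corollary}\label{cor:locked}
The set $F\times G$ is locked for $C$, and contains at least two cells of $C$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:psi}, \ref{lem:phi} and~\ref{lem:product}. The second holds because $F$ and $G$ each contain several cells of level $0$.
\end{proof}

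\section{Preparing the thickening}\label{sec:thickening}

To apply Lemma~\ref{lem:thicken} to $C\subseteq B$, it remains to show that $C$ is regular. We begin with the first factor. Let
\[
O=\{a\in P\times Y:\varphi(a)=0\},\qquad U=\{a\in P\times Y:\varphi(a)\leq1\}.
\]

\begin{lemma}\label{lem:OU}
The sets $O$ and $U$ are regular.
\end{lemma}

\begin{proof}
The box $P\times\{0,1\}$ contains twelve $3$-dimensional blocks. The four that contain $130$ meet $\{\theta\geq1\}$ in the connected sets
\begin{gather*}
\{120,130,131,031\},\qquad\{220,120,130,131\},\\
\{130,131,031,141\},\qquad\{130,131,141,241\}.
\end{gather*}
Four more blocks are the images of these under the half-turn. Each of the remaining four contains just one cell of $\{\theta\geq1\}$, namely $220$, $241$, $120$ or $101$. Also, no two cells of level $2$ touch, so each block contains at most one of them.

By Lemma~\ref{lem:small}, the complementary sets $\{\theta=0\}$ and $\{\theta\leq1\}$ have no pinch and are regular. Their layers are then planar sets with no pinch, so are regular too. Applying Lemma~\ref{lem:substitute} with the ring $R$ to $\{\theta=0\}$ gives $O$, and applying it to $\{\theta\leq1\}$ gives $U$.
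\end{proof}

\begin{lemma}\label{lem:regular}
The set $C$ is regular.
\end{lemma}

\begin{proof}
By the definition of $\psi$,
\[
C=\bigl(U\times(Y\setminus R)\times\{-1\}\bigr)\cup\bigl(O\times Y\times\{0\}\bigr)\cup\bigl(U\times(Y\setminus R')\times\{1\}\bigr).
\]
Near any point, $|C|$ agrees with the union of two consecutive layers. It is therefore enough to show that the first two layers form a regular set, and that the last two do.

Consider the subsets
\[
S_0=(U\times\{-1\})\cup(O\times\{0\}),\qquad S_1=O\times\{0\}
\]
of $\Z^6$. The set $S_1$ is regular by Lemma~\ref{lem:OU}. Since $O\subseteq U$, Lemmas~\ref{lem:OU} and~\ref{lem:thicken} show that $S_0$ is regular. Since $S_1\subseteq S_0$, a second application of Lemma~\ref{lem:thicken} shows that $(S_0\times\{0\})\cup(S_1\times\{1\})$ is regular. By Lemma~\ref{lem:substitute}, so is
\[
(S_0\times(Y\setminus R))\cup(S_1\times R).
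\]
After reordering the coordinates, this is the union of the first two layers of $C$. The last two layers are treated in the same way, with $R'$ in place of $R$ and the last coordinate reflected.
\end{proof}

\section{Further work}\label{sec:further}

The main remaining case of Question~\ref{qu:pach} is $d=3$. Our construction uses two independent copies of $\Z^3$, one for each level function, so a new idea would be needed to reach it. A counterexample of the same kind would require a positive answer to the following purely local question.

\begin{question}
Is there a finite set in $\Z^3$ which has no pinch and has a non-empty locked set?
\end{question}

Even then, the colouring of the locked set would have to extend to a ball within $\R^3$. This is not an issue one dimension higher: by Lemma~\ref{lem:thicken}, any regular set in $\Z^m$ with a non-empty locked set gives a counterexample in every dimension greater than $m$. A positive answer would therefore settle all $d\geq4$. We have no reason to think that $10$ is the smallest dimension possible.

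Another direction is to allow larger moves. The induction in \cite{HSTT} removes a whole row of cubes at once, whereas Lemma~\ref{lem:frozen} only rules out changing one cube at a time.

\begin{question}
Can every animal in $\R^d$ be transformed into a single cube if each move may add or remove a straight row of cubes? Is there a constant $k=k(d)$ such that moves changing at most $k$ cubes suffice?
\end{question}

\end{document}
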